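\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\ind}{ind}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Nt}{\widetilde{N}}
\newcommand{\It}{\widetilde{I}}
\newcommand{\at}{\widetilde{a}}
\newcommand{\bt}{\widetilde{b}}

\begin{document}

\title{Exterior Powers for Cyclic 2-Groups via Tate Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Himstedt and Symonds on the
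exterior powers of modules for a cyclic 2-group. Tate cohomology
reduces their recursive formula to a calculation for the groups of
order 2 and 4. It also yields the separation, periodicity and
splitting statements that accompany the formula.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec:intro}

This paper gives a direct proof of the recursion, found by Himstedt and
Symonds \cite{HS}, that determines the exterior powers of the modules
for a cyclic 2-group in characteristic~2. Fix such a group $G$, of
order $2^n$, and a field $k$ of characteristic~2. For $1\le j\le 2^n$,
write $V_j$ for the indecomposable $kG$-module of dimension $j$, and
put $V_0=0$.

\begin{theorem}[{\cite[Theorem 1.1]{HS}}] \label{thm:ext}
Let $n\ge1$, $r\ge0$ and $0\le s\le 2^{n-1}$. There is an integer
$m\ge0$, determined by the dimensions, such that
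\[
\Lambda^r(V_{2^{n-1}+s})\cong
\bigoplus_{\substack{i,j\ge0\\ 2i+j=r}}
\Omega^{i+j}\bigl(\Lambda^i(V_s)\otimes\Lambda^j(V_{2^{n-1}-s})\bigr)
\oplus mV_{2^n}.
\]
\end{theorem}

The Heller operator $\Omega$ is taken over $G$, so it sends $V_j$ to
$V_{2^n-j}$ for $j\ge1$. In \cite{HS} the formula is the last part of a
main theorem whose other three parts describe a Koszul complex and a
quotient of the symmetric algebra. We prove all four parts; see
Theorem~\ref{thm:main}.

The study of these powers goes back to Almkvist and Fossum \cite{AF},
who treated groups of prime order. Kouwenhoven \cite{Kou} dealt with
indecomposable modules whose dimension differs by one from a power of
the characteristic, and the case $r=2$ of Theorem~\ref{thm:ext} is due
to Gow and Laffey \cite{GL}. The only earlier proof of the general case
that we know of is the one in \cite{HS}. It establishes the four parts
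together by induction on $n$, and it depends on Symonds's theorem on
symmetric powers \cite{Sy}. Even values of $s$ are handled there by
tensor induction, and odd values by a further induction involving
transfer maps for symmetric groups. None of these ingredients is needed
here, and Symonds's theorem for 2-groups comes out as a consequence.

Our approach is to apply the Tate cohomology functor $T$ of the
subgroup $Z$ of order~2. For every module $V$ there is a natural
isomorphism
\[
T\Lambda(V)\cong\Lambda(V/V^Z)\otimes\Lambda(TV),
\]
which only has to be checked on the two indecomposable $kZ$-modules.
When $V=V_{2^{n-1}+s}$ we have $V/V^Z\cong V_s$ and
$TV\cong V_{2^{n-1}-s}$, so this is the required formula with the
$\Omega$'s left out. All that $T$ forgets, apart from projective
summands, is the difference between $V_j$ and $\Omega V_j$. That
difference is recorded by a parity on the Tate cohomology of $TM$, for
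any module $M$. The parity depends only on the subgroup of order~4, so
the exponent $i+j$ can be read off from $V_2$, $V_3$ and $V_4$. The
whole proof of Theorem~\ref{thm:ext} consists of Lemma~\ref{la:tate}
and Sections~\ref{sec:cyc} and~\ref{sec:ext}.

Several of the tools are borrowed. Borcherds \cite[Section~2]{Bo} used
the K\"unneth formula for Tate cohomology in his study of exterior and
symmetric algebras of lattices for a group of prime order. The map
$\delta$ in Section~\ref{sec:ext} is a form of the Tate diagonal
(see \cite[III.1]{NS}). Lemma~\ref{la:clifford} adapts Chevalley's
identification of a Clifford algebra with an exterior algebra
\cite{Ch}, and the division argument at the end of
Section~\ref{sec:split} is the one used in \cite{Sy,HS}. We include
proofs of everything that we take from these sources.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

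\section{Tate Cohomology}
\label{sec:tate}

The modules $V_j$ are defined over $\F_2$, and $\Lambda^r$, $\otimes$
and $\Omega$ commute with field extension, so we take $k=\F_2$
throughout. Put $q=2^{n-1}$, let $g$ generate $G$, and let $z=g^q$,
$Z=\langle z\rangle$ and $\Gb=G/Z$. Then $V_j\cong kG/(g+1)^jkG$ and
$z+1=(g+1)^q$. We regard $k\Gb$-modules as $kG$-modules; the
indecomposable ones are $V_1,\dots,V_q$. Modules are either
finite-dimensional or graded with finite-dimensional components, and in
the second case we work one degree at a time.

We write $\cong_{\proj}$ for isomorphism up to projective summands.
Recall that projective $kG$-modules are injective, that
$\Omega^2M\cong_{\proj}M$ and that
$\Omega M\otimes N\cong_{\proj}\Omega(M\otimes N)$. By convention,
$\Omega^0$ deletes the projective summands.

For a $kG$-module $M$, define the $k\Gb$-module
\[
TM=M^Z/(z+1)M,
\]
and write $[m]$ for the class of $m\in M^Z$. If $G$ acts on an algebra
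$A$ by automorphisms, then $TA$ is an algebra on which $\Gb$ acts by
automorphisms.

\begin{lemma} \label{la:tate}
Let $M$ and $N$ be $kG$-modules.
\begin{enumerate}
\item[(a)] For $0\le s\le q$ we have $TV_s\cong V_s$ and
$TV_{q+s}\cong V_{q-s}$. In particular, $TM=0$ if and only if $M$ is
projective.
\item[(b)] The map $TM\otimes TN\to T(M\otimes N)$,
$[m]\otimes[m']\mapsto[m\otimes m']$, is an isomorphism.
\item[(c)] If there is a map $f:M\to N$ such that $Tf$ is an
isomorphism, then $M\cong_{\proj}N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $z+1$ annihilates $V_s$. On the uniserial module
$V_{q+s}$ it has kernel $V_q$ and image $V_s$.

(b) Bijectivity depends only on the action of $Z$, so we may suppose
that $M$ and $N$ are indecomposable $kZ$-modules. If one of them is
free then both sides vanish. Otherwise both are trivial and the claim
is clear.

(c) After adding a projective summand to $M$, we may suppose that $f$
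is onto. Since $T$ is homology with respect to the differential $z+1$,
the long exact homology sequence gives $T(\ker f)=0$. So $\ker f$ is
projective, and therefore it splits off.
\end{proof}

The next lemma is not needed for Theorem~\ref{thm:ext}.

\begin{lemma} \label{la:split}
Let $f:M\to N$ be a map of $kG$-modules.
\begin{enumerate}
\item[(a)] If $Tf$ is split injective, then $\ker f$ lies in a
projective submodule of $M$.
\item[(b)] If $f$ is surjective and $Tf$ is split surjective, then $f$
is split surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $M$ and $N$ into indecomposables and view $f$ as a matrix. An
invertible entry can be split off by row and column operations without
affecting the hypotheses, so we may suppose that there is no such
entry.

Then no entry $h:X\to X'$ induces an isomorphism between non-zero
modules $TX$ and $TX'$. For otherwise $X\cong X'$, by
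Lemma~\ref{la:tate}(c), and we could regard $h$ as a non-invertible
endomorphism of $X$. It would be nilpotent, and so would $Th$.

Each non-zero $TX$ or $TX'$ is indecomposable, by
Lemma~\ref{la:tate}(a), so it has a local endomorphism ring. Hence, if
$Tf$ is split injective, every column with $TX\ne0$ must contain an
isomorphism. Thus $TM=0$ in case (a), and $M$ itself is projective. In
case (b) the same argument with rows shows that $N$ is projective, so
$f$ splits.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Modules for Cyclic 2-Groups}
\label{sec:cyc}

In this section $n\ge2$, and we explain how to recover $M$ from $TM$.
Let $y=g^{q/2}$ and $Y=\langle y\rangle$, so that $|Y|=4$. Write $\Tb$
for the functor of Section~\ref{sec:tate} formed for the group $\Gb$
and its subgroup $Y/Z$, and put $\Phi M=\Tb TM$. The elements of
$\Phi M$ are represented by the vectors $m\in M^Z$ such that
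$(y+1)m\in(z+1)M$.

\begin{definition}
An element of $\Phi M$ is \emph{even} if it has a representative in
$M^Y$, and \emph{odd} if it has a representative in $(y+1)M$. The even
and odd elements form subspaces $\Phi_0M$ and $\Phi_1M$, where the
subscript is read modulo~2.
\end{definition}

These spaces depend only on the action of $Y$, and they are compatible
with direct sums.

\begin{lemma} \label{la:parity}
Let $M$ and $N$ be $kG$-modules.
\begin{enumerate}
\item[(a)] $\Phi M=\Phi_0M\oplus\Phi_1M$.
\item[(b)] $\Phi V_j$ is even for $j\le q$ and odd for $j\ge q$.
\item[(c)] The isomorphism $\Phi M\otimes\Phi N\to\Phi(M\otimes N)$,
obtained by using Lemma~\ref{la:tate}(b) twice, maps
$\Phi_aM\otimes\Phi_bN$ into $\Phi_{a+b}(M\otimes N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the four indecomposable $kY$-modules. We have
$\Phi V_2=\Phi V_4=0$. The space $\Phi V_1$ is even, and it has no
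non-zero odd element because $(y+1)V_1=0$. The space $\Phi V_3$ is
spanned by the odd class of $(y+1)v$, where $v$ generates $V_3$, and it
has no non-zero even element because $V_3^Y=(z+1)V_3$. This proves~(a).

If $j\le q$ then $Z$ acts trivially on $V_j$, so $V_3$ is not a summand
of its restriction to $Y$. If $j\ge q$ then
\begin{equation} \label{eq:notriv}
V_j^Y=V_{q/2}\subseteq V_{j-q/2}=(y+1)V_j,
\end{equation}
so $V_1$ is not a summand of the restriction. This proves~(b).

For (c) we may take each of $M$ and $N$ to be one of the $kY$-modules
$V_1$ and $V_3$. The claim is clear if either is $V_1$. Over $Y$, the
module $V_3$ is the Heller translate of $V_1$, so
$V_3\otimes V_3\cong_{\proj}V_1$ and $\Phi(V_3\otimes V_3)$ is even.
\end{proof}

\begin{proposition} \label{prop:recover}
Suppose that $TM=A_0\oplus A_1$ as $k\Gb$-modules, where
$\Tb A_0\subseteq\Phi_0M$ and $\Tb A_1\subseteq\Phi_1M$. Then
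$M\cong_{\proj}A_0\oplus\Omega A_1$.
\end{proposition}

\begin{proof}
Write $M=M_0\oplus M_1$, where the indecomposable summands of $M_0$
have dimension at most $q$ and those of $M_1$ have dimension greater
than $q$. By Lemma~\ref{la:tate}(a),
\[
M\cong_{\proj}TM_0\oplus\Omega TM_1 .
\]
For $e=0,1$, parts (a) and (b) of Lemma~\ref{la:parity} give
$\Tb A_e=\Phi_eM=\Phi M_e$. Hence $\Tb$ turns the composite
$A_e\to TM\to TM_e$ into an isomorphism. By Lemma~\ref{la:tate}(c) for
the group $\Gb$, the modules $A_e$ and $TM_e$ can differ only in the
multiplicity of $V_q$. The total multiplicity of $V_q$ is the same in
$A_0\oplus A_1$ as in $TM_0\oplus TM_1$, since both are equal to $TM$.
As $\Omega V_q\cong V_q$, it follows that
$A_0\oplus\Omega A_1\cong TM_0\oplus\Omega TM_1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main Theorem}
\label{sec:main}

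We return to arbitrary $n\ge1$ and set up the notation of
\cite[Section~4]{HS}. Let $H=\langle g^2\rangle$. A $kG$-module is
called \emph{induced} if it is induced from $H$, and $\cong_{\ind}$
denotes isomorphism up to induced summands. Induction from $H$ takes
$V_j$ to $V_{2j}$, so a module is induced precisely when it has no
indecomposable summand of odd dimension.

Fix $s$ with $0\le s\le q$. The module $V_{q+s}$ has a basis
$x_1,\dots,x_{q+s}$ with $gx_1=x_1$ and $gx_i=x_i+x_{i-1}$ for $i>1$.
The first $s$ of these vectors span $V_s=(z+1)V_{q+s}$. Let $S$ be the
symmetric algebra of $V_{q+s}$, let $V_s^2\subseteq S^2$ be the
submodule of squares of elements of $V_s$, and put
$\St=S/(V_s^2)$. We denote the natural surjection
$\St\to\Lambda(V_{q+s})$ by $\pi$ and its kernel by $\Nt$.

Let $K$ be the Koszul complex with terms $K_i=S\otimes\Lambda^i(V_s^2)$
and differential
\[
d_i(h\otimes w_1^2\wedge\dots\wedge w_i^2)=
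\sum_{j=1}^i hw_j^2\otimes
w_1^2\wedge\dots\wedge\widehat{w_j^2}\wedge\dots\wedge w_i^2 .
\]
It is said to be \emph{separated} if every inclusion
$\Ima(d_{i+1})\to K_i$ factors through a projective $kG$-module.

Finally, write $x=x_{q+s}$ and define elements of $\St^{2q}$ by
\[
\at=\prod_{i=1}^{2q}g^ix\quad\text{if }s<q,\qquad\qquad
\at=\prod_{i=1}^{q}g^ix^2,\quad \bt=\prod_{i=1}^{2q}g^ix
\quad\text{if }s=q.
\]
They are $G$-invariant; for $\at$ with $s=q$ this is because $z$ fixes
$x^2$ in $\St$.

\begin{theorem}[{\cite[Theorem 4.1]{HS}}] \label{thm:main}
The following hold for all $n\ge1$ and $0\le s\le q=2^{n-1}$.
\begin{enumerate}
\item[(a)] (Separation) $K$ is separated.
\item[(b)] (Periodicity) Put $\St'=\St^{<2q}$ if $s<q$, and
$\St'=\St^{<2q}\oplus k\bt$ if $s=q$. Multiplication maps
$k[\at]\otimes\St'$ isomorphically onto a graded direct summand of
$\St$ that has an induced complement. In particular,
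$\St\cong_{\ind}k[\at]\otimes\St'$.
\item[(c)] (Splitting) The map $\pi$ of graded $kG$-modules is split
surjective, and $\Nt=\at\St\oplus\It$ for some induced graded
submodule $\It$.
\item[(d)] (Exterior powers) For every $r\ge0$,
\[
\Lambda^r(V_{q+s})\cong_{\proj}\bigoplus_{\substack{i,j\ge0\\2i+j=r}}
\Omega^{i+j}\bigl(\Lambda^i(V_s)\otimes\Lambda^j(V_{q-s})\bigr).
\]
\end{enumerate}
\end{theorem}

The right hand side in (d) has no projective summand, so (d) is
equivalent to Theorem~\ref{thm:ext}. The four parts are proved in the
next four sections, beginning with~(d).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Exterior Powers}
\label{sec:ext}

Let $V$ be any $kG$-module. For $v\in V$ the element $v\wedge zv$ is
fixed by $z$, and we put $\delta(v)=[v\wedge zv]\in T\Lambda^2(V)$. The
map $\delta$ is additive, because
\[
v\wedge zv'+v'\wedge zv=(z+1)(v\wedge zv').
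\]
It commutes with $G$ and vanishes on $V^Z$, so it induces a map of
$k\Gb$-modules $V/V^Z\to T\Lambda^2(V)$. We also have
$TV=T\Lambda^1(V)$. The algebra $T\Lambda(V)$ is commutative, and the
elements of $TV$ and $\delta(V)$ square to zero in it. We therefore
obtain a $\Gb$-equivariant map of graded algebras
\[
\varphi_V:\Lambda(V/V^Z)\otimes\Lambda(TV)\longrightarrow T\Lambda(V),
\]
where $V/V^Z$ is placed in degree~2 and $TV$ in degree~1.

\begin{proposition} \label{prop:phi}
The map $\varphi_V$ is an isomorphism.
\end{proposition}

\begin{proof}
Under the identification
$T\Lambda(V\oplus V')=T\Lambda(V)\otimes T\Lambda(V')$ of
Lemma~\ref{la:tate}(b) we have
\begin{equation} \label{eq:mult}
\varphi_{V\oplus V'}=\varphi_V\otimes\varphi_{V'},
\end{equation}
since these algebra maps agree on generators. Bijectivity depends only
on the action of $Z$, so it is enough to consider the two
indecomposable $kZ$-modules. For the trivial module, $\varphi_V$ is the
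identity of $\Lambda(V)$. For the free module with basis $v,zv$ we have
$TV=0$, the space $V/V^Z$ is spanned by the image of $v$, and
$T\Lambda(V)$ has basis $1,\delta(v)$.
\end{proof}

Let $\Lambda^{i,j}(V)$ be the image of
$\Lambda^i(V/V^Z)\otimes\Lambda^j(TV)$ under $\varphi_V$, so that
\begin{equation} \label{eq:decomp}
T\Lambda^r(V)=\bigoplus_{2i+j=r}\Lambda^{i,j}(V).
\end{equation}

\begin{lemma} \label{la:sign}
Suppose that $n\ge2$ and that the restriction of $V$ to $Y$ has no
trivial summand. Then
$\Tb\Lambda^{i,j}(V)\subseteq\Phi_{i+j}\Lambda^{2i+j}(V)$ for all
$i,j\ge0$.
\end{lemma}

\begin{proof}
The statement involves only the action of $Y$, so we may take $G=Y$.
By \eqref{eq:mult},
\[
\Lambda^{i,j}(V\oplus V')=
\bigoplus_{a,b}\Lambda^{a,b}(V)\otimes\Lambda^{i-a,j-b}(V').
\]
Thus, by Lemmas~\ref{la:tate}(b) and~\ref{la:parity}(c), the statement
for $V$ and $V'$ implies the statement for $V\oplus V'$. This leaves
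the three modules in the following table. Its fourth column is found
using $\Tb V_2=0$, and its last column using
$\Lambda^2(V_3)\cong V_3^*\cong V_3$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l|l}
V & V/V^Z & TV & (i,j)\text{ with }\Tb\Lambda^{i,j}(V)\ne0
  & \Lambda^{2i+j}(V)\\ \hline
V_2 & 0   & V_2 & (0,0),\ (0,2)                 & V_1,\ V_1\\
V_3 & V_1 & V_1 & (0,0),\ (0,1),\ (1,0),\ (1,1) & V_1,\ V_3,\ V_3,\ V_1\\
V_4 & V_2 & 0   & (0,0),\ (2,0)                 & V_1,\ V_1
\end{array}
\]
In each case $\Lambda^{2i+j}(V)$ is $V_1$ when $i+j$ is even and $V_3$
when $i+j$ is odd. Since $\Phi V_1$ is even and $\Phi V_3$ is odd, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
For $V=V_{q+s}$ we have $V/V^Z\cong V_s$ and $TV\cong V_{q-s}$, so
\[
\Lambda^{i,j}(V)\cong\Lambda^i(V_s)\otimes\Lambda^j(V_{q-s}).
\]
If $n=1$ then $M\cong_{\proj}TM\cong\Omega TM$ for every module $M$,
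and \eqref{eq:decomp} is already the required formula. If $n\ge2$ then
Lemma~\ref{la:sign} applies to $V$, by \eqref{eq:notriv}. Now use
Proposition~\ref{prop:recover} with $M=\Lambda^r(V)$, taking $A_e$ to
be the sum of the terms in \eqref{eq:decomp} with
$i+j\equiv e\pmod 2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:ext}.

\begin{example}
Let $|G|=8$ and $V=V_6$. Then $T\Lambda^2(V)$ is the sum of
$\Lambda^{0,2}(V)\cong V_1$ and $\Lambda^{1,0}(V)\cong V_2$. The first
is even and the second is odd, so they come from summands $V_1$ and
$\Omega V_2=V_6$. Counting dimensions gives
$\Lambda^2(V_6)\cong V_1\oplus V_6\oplus V_8$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Separation}
\label{sec:sep}

From now on $V=V_{q+s}$. We begin by computing $TS$ and $T\St$. Choose
a basis of $V$ consisting of vectors $u_1,\dots,u_{q-s}$ fixed by $z$,
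vectors $v_1,\dots,v_s$, and the vectors $w_i=(z+1)v_i$, which span
$V_s$. As algebras with an action of $Z$, both $S$ and $\St$ are tensor
products of the $k[u_j]$ with one further factor for each $i$. This
factor has the form $k[v,w]$ for $S$ and $k[v,w]/(w^2)$ for $\St$.

The monomials in $v$ and $zv$ form a basis of $k[v,w]$ permuted by $z$,
and the fixed ones are the powers of $v\cdot zv=v^2+vw$. In
$k[v,w]/(w^2)$ we have $(z+1)v^a=av^{a-1}w$ and $(z+1)v^aw=0$, so the
classes of the $v^{2b}$ and $v^{2b+1}w$ form a basis of the Tate
cohomology. Omitting the brackets for classes, we deduce from
Lemma~\ref{la:tate}(b) that
\begin{equation} \label{eq:TS}
TS=k[u_j,\,v_i^2+v_iw_i],\qquad T\St=R\otimes E,
\end{equation}
where $R=k[u_j,\,v_i^2]$ and $E$ is the exterior algebra on the
$v_iw_i$. Both $TS$ and $R$ are polynomial rings on the generators
shown.

The subalgebras $R$ and $E$ are stable under $\Gb$. Indeed, $R$ is
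generated by $TV$ and the classes of the squares of the elements of
$V$. Also, the map $\widetilde\delta:V\to T\St^2$,
$v\mapsto[v(v+zv)]$, is additive by the same calculation as for
$\delta$, commutes with $G$ and vanishes on $V^Z$. Its image is
therefore the span of the $v_iw_i$. Note that $\widetilde\delta$
identifies $E$ with $\Lambda(V/V^Z)$ and that
$T\pi\circ\widetilde\delta=\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Follow the natural map $TS\to T\St=R\otimes E$ by the projection onto
$R$ that kills the part of $E$ of positive degree. The composite sends
$u_j$ to $u_j$ and $v_i^2+v_iw_i$ to $v_i^2$, so it is an isomorphism.
Hence $TS\to T\St$ is split injective. By Lemma~\ref{la:split}(a), the
ideal $(V_s^2)$ lies in a graded projective submodule $Q$ of $S$. The
formula for the differential shows that $\Ima(d_{i+1})$ lies in
$Q\otimes\Lambda^i(V_s^2)$, which is a projective submodule of $K_i$.
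\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Splitting}
\label{sec:split}

Put $U=TV$, and let $R_0=k[u_j^2,\,v_i^2]\subseteq R$. Squaring
identifies $V/V_s\cong V_q\cong k\Gb$ with the part of $R_0$ of
degree~2. Thus $R_0=k[p_1,\dots,p_q]$, where the $p_a$ have degree~2
and are permuted regularly by $\Gb$. Let $I$ be the ideal of $R$
generated by the $p_a$. The ring $R$ is free over $R_0$ on the
square-free monomials in the $u_j$, and $R/I=\Lambda(U)$.

\begin{lemma} \label{la:clifford}
The map $R\to\Lambda(U)$ has a section $\iota$ as a map of graded
$k\Gb$-modules, and multiplication
$R_0\otimes\iota(\Lambda(U))\to R$ is an isomorphism.
\end{lemma}

\begin{proof}
For $u\in U$, write $u^2=\sum_a c_a(u)p_a$. Since $k=\F_2$, the $c_a$
are linear forms, and
\[
\beta(u,u')=\sum_a c_a(u)c_a(u')p_a
\]
is a $\Gb$-equivariant bilinear map $U\times U\to R_0$ with
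$\beta(u,u)=u^2$.

Let $D_u$ be the derivation of $R$ with $D_u(u_j)=\beta(u,u_j)$ and
$D_u(v_i^2)=0$. It is the unique derivation that vanishes on $R_0$ and
restricts to $\beta(u,-)$ on $U$, so it is linear in $u$ and satisfies
$gD_ug^{-1}=D_{gu}$. In characteristic~2 the square of a derivation is
a derivation, and $D_u^2$ kills the generators, so $D_u^2=0$. Define
$L_u(h)=uh+D_u(h)$ for $h\in R$. Then
\[
L_u^2(h)=\bigl(u^2+D_u(u)\bigr)h+D_u^2(h)=0 .
\]
Hence $u\mapsto L_u$ extends to an algebra map
$L:\Lambda(U)\to\End_k(R)$, and $\iota(\omega)=L_\omega(1)$ defines a
map of graded $k\Gb$-modules. It is a section because
$D_u(R)\subseteq I$, so that $L_u(h)\equiv uh$ modulo $I$.

The multiplication map is onto by the graded form of Nakayama's Lemma,
and its source and target have the same dimension in each degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The map $T\pi$ kills $I$, is the identity on $U$ and takes
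$\widetilde\delta$ to $\delta$. By Proposition~\ref{prop:phi}, it
therefore maps the submodule $\iota(\Lambda(U))\otimes E$ of $T\St$
isomorphically onto $T\Lambda(V)$. So $T\pi$ is split surjective, and
Lemma~\ref{la:split}(b) shows that $\pi$ is too. Moreover,
\eqref{eq:TS} and Lemma~\ref{la:clifford} now give
\begin{equation} \label{eq:TSt}
T\St\cong k[p_1,\dots,p_q]\otimes T\Lambda(V).
\end{equation}

For a graded module $M$, let $o(M)$ be the power series in $t$ whose
coefficient of $t^r$ is the number of indecomposable summands of $M^r$
of odd dimension. Lemma~\ref{la:tate}(a) shows that $o(TM)=o(M)$. The
monomials in the $p_a$ are permuted by $G$, and the fixed ones are the
powers of $p_1\cdots p_q$, which has degree $2q$. The others span an
induced module, whose tensor product with any module is again induced.
Thus \eqref{eq:TSt} yields
\begin{equation} \label{eq:count}
(1-t^{2q})\,o(\St)=o(\Lambda(V)).
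\end{equation}

Now $\St$ is a polynomial ring in $x$ over the $G$-stable subring
generated by $x_1,\dots,x_{q+s-1}$, and $gx+x$ lies in this subring. So
the polynomials of degree less than $2q$ in $x$ form a graded
$kG$-submodule $F$, and $\at$ is monic of degree $2q$ in $x$. It
follows that multiplication by $\at$ is injective and that
$\St=\at\St\oplus F$.

We have $\pi(\at)=0$, because $2q>\dim V$ if $s<q$ and because $\at$ is
a product of squares if $s=q$. Hence $\Nt=\at\St\oplus\It$, where
$\It=\Nt\cap F$. Since $\pi$ splits,
\[
o(\St)=o(\Lambda(V))+t^{2q}o(\St)+o(\It).
\]
Comparison with \eqref{eq:count} gives $o(\It)=0$, so $\It$ is induced.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Periodicity}
\label{sec:per}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By part (c), $\Nt$ has a graded $kG$-complement $C\cong\Lambda(V)$ in
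$\St$, and $\St=\at\St\oplus C\oplus\It$. Substituting this equation
into itself repeatedly, and using the injectivity of multiplication by
$\at$, we see that the product map
\begin{equation} \label{eq:free}
k[\at]\otimes(C\oplus\It)\longrightarrow\St
\end{equation}
is an isomorphism.

In degrees below $2q$, the module $C\oplus\It$ is the whole of $\St$.
If $s<q$ then $C$ vanishes in all other degrees. If $s=q$ then $C$ has
one more component, of dimension one in degree $2q$. In that case the
$g^ix$ form a basis of $V$, so $\pi(\bt)\ne0$ and we may choose
$C^{2q}=k\bt$. In both cases $C\oplus\It=\St'\oplus\It^{\ge2q}$, and
the image of $k[\at]\otimes\It^{\ge2q}$ under \eqref{eq:free} is the
required induced complement.
\end{proof}

All parts of Theorem~\ref{thm:main} are now proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Remarks}

\noindent (a) Symonds's theorem \cite{Sy}, in the form quoted as
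\cite[Theorem~1.2]{HS}, states that
\[
S^r(V_{q+s})\cong_{\ind}\Omega^{r'}\Lambda^{r'}(V_{q-s}),
\]
where $r'$ is the least non-negative residue of $r$ modulo $2q$. It can
be recovered from Theorem~\ref{thm:main} by reversing a calculation
in~\cite{HS}.

The sequence $x_1^2,\dots,x_s^2$ is regular in $S$, so $K$ is a
resolution of $\St$. Put $B_i=\Ima(d_{i+1})$ and $B_{-1}=\St$. We saw
in Section~\ref{sec:sep} that $B_i$ lies in a projective submodule of
$K_i$, which is necessarily a summand. Hence
$B_{i-1}\cong K_i/B_i\cong_{\proj}K_i\oplus\Omega^{-1}B_i$, and so
\[
\St^r\cong_{\proj}\bigoplus_{2i+j=r}\Omega^i\Lambda^i(V_s)\otimes S^j .
\]
Now work with power series over the Green ring modulo induced modules,
and put $\ell=\sum_i\Omega^i\Lambda^i(V_s)\,t^{2i}$. The last formula,
the isomorphism \eqref{eq:free} and Theorem~\ref{thm:main}(d) give in
turn
\[
\ell\sum_r S^rt^r=\sum_r\St^rt^r
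=\frac{\sum_r\Lambda^r(V)\,t^r}{1-t^{2q}}
=\ell\,\frac{\sum_j\Omega^j\Lambda^j(V_{q-s})\,t^j}{1-t^{2q}}.
\]
The series $\ell$ has constant term~1, so it can be cancelled, and the
statement follows by comparing coefficients.

\medskip

\noindent (b) The characteristic enters Section~\ref{sec:ext} in an
essential way. In a group of order~2, every indecomposable module is
either trivial or free. This is what makes $T$ multiplicative and keeps
the check in Proposition~\ref{prop:phi} so short. We make no claim
about cyclic $p$-groups for odd~$p$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
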